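\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\nn}{\mathsf n}
\newcommand{\nb}{\bar{\mathsf n}}
\newcommand{\da}{\mathsf a}
\newcommand{\LL}{\mathcal L}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Lacunary mixed mock modular forms]
{Lacunary Mixed Mock Modular Forms\\ and\\ Hecke-Rogers identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Serre's theorem on lacunary modular forms to mixed mock modular forms. A mixed mock modular form of integral weight at least two, whose multipliers and shadows have finite Petersson norm, is lacunary if and only if it is a Hecke-Rogers series. Otherwise a positive proportion of its coefficients are nonzero. It follows that the cube, found experimentally by Garvan, is the only odd power of Euler's product that makes the generating function of the spt-function lacunary. The proofs use mixing of the geodesic flow, amplification, and the large sieve for $\GL_3$ and $\GL_4$.
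\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that identities of the following kind are the only source of lacunarity for products of cusp forms and mock theta functions of integral weight at least two.
\begin{align}
(q)_\infty^2&=\sum_{n=0}^\infty\sum_{|m|\le n/2}(-1)^{n+m}q^{\frac12(n^2-3m^2)+\frac12(n+m)},\label{eq:R}\\
\frac{(q^2;q^2)_\infty^2}{(q)_\infty}\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}
&=\sum_{n=0}^\infty\sum_{|m|\le n/2}\sgn(m)\,q^{\frac12(n^2-3m^2)+\frac12(n-m)},\label{eq:f}\\
(q)_\infty^3\sum_{n=1}^\infty\spt(n)q^n&=-\sum_{n=0}^\infty\sum_{m=0}^n\Big(\frac{n-m}2\Big)^2\leg{-4}{n}\leg{12}{m}q^{\frac1{24}(3n^2-m^2-2)}.\label{eq:spt}
\end{align}
Here $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$, $(q)_\infty=(q;q)_\infty$, $\sgn(0)=1$, and $\spt(n)$ is Andrews's smallest parts function \cite{An}. Equation \eqref{eq:R} goes back to Rogers and Hecke. The other two are due to Garvan \cite{Ga}. He came upon \eqref{eq:spt} by testing powers of $(q)_\infty$, and it led him to his two-variable identities for the universal mock theta functions.

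By a \emph{Hecke-Rogers series} we mean a finite sum of series
\[
\sum_{(u,v)\in\mathcal C\cap\mathbb Z^2}P(u,v)\,q^{Q(u,v)},
\]
where $\mathcal C$ is a closed rational polyhedral cone, $Q$ is a rational binary quadratic form that is positive on $\mathcal C\setminus\{0\}$, and $P$ is a polynomial with periodic coefficients. Up to a power of $q$, the right sides of \eqref{eq:R}--\eqref{eq:spt} are of this form. So are cusp forms with complex multiplication (CM), for which $Q$ is definite.

For $F=\sum a(n)q^n$ let
\[
N_F(X)=\#\{n\le X: a(n)\ne0\}.
\]
The series is \emph{lacunary} if $N_F(X)=o(X)$. A Hecke-Rogers series $H$ satisfies
\begin{equation}\label{eq:HRlac}
N_H(X)\ll X(\log X)^{-1/12}.
\end{equation}
Indeed only pairs with $u,v\ll\sqrt X$ contribute. One applies Erd\H os's multiplication table theorem \cite{Er} if $Q$ factors over $\mathbb Q$, and the theorem of Bernays \cite{Be} if it does not.

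Serre \cite[Th\'eor\`eme 17]{Se81} proved that a modular form $F$ of integral weight $k\ge2$ has $N_F(X)\gg X$ unless it is a linear combination of CM cusp forms. He used this to list the lacunary even powers of $\eta$ \cite{Se85}. The odd powers have recently been settled by Wang \cite{Wa}. We prove the analog of Serre's theorem for mixed mock modular forms.

Write $q=e(\tau)=e^{2\pi i\tau}$ and $\tau=x+iy$. Fix $\Gamma=\Gamma_1(N)$ with $8\mid N$, and use the theta multiplier in half-integral weight. Other congruence subgroups reduce to this case on replacing $q$ by a power of $q$. For $w\in\frac12\mathbb Z_{>0}$ let $\LL_w$ be the space of holomorphic modular forms of weight $w$ on $\Gamma$ with finite Petersson norm. These are the cusp forms if $w\ge1$, and all forms if $w=\frac12$. For $w=\frac12,\frac32$ let $\Theta_w$ be the span of the unary theta series $\sum_{u\in\mathbb Z}\chi(u)u^{w-1/2}q^{Au^2}$ in $\LL_w$, and put $\Theta_w=0$ for other $w$. By Serre and Stark \cite{SS}, $\Theta_{1/2}=\LL_{1/2}$.

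For $\kappa\in\{\frac12,1,\frac32\}$ and $\theta\in\LL_{2-\kappa}$ put
\begin{equation}\label{eq:star}
\theta^*(\tau)=y^{1-\kappa}\int_1^\infty\overline{\theta(x+ity)}\,(1+t)^{-\kappa}\,dt .
\end{equation}
A holomorphic function $f$ is a \emph{mock modular form} of weight $\kappa$ with \emph{shadow} $\theta$ if $f+\theta^*$ transforms with weight $\kappa$ and has at most exponential growth at the cusps. It is a \emph{mock theta function} if $\theta\in\Theta_{2-\kappa}$. By Zwegers \cite{Zw}, Ramanujan's examples, suitably normalized, are of this kind with $\theta\neq0$.

Let $k\ge2$ be an integer. We call a holomorphic function $F=\sum a(n)q^n$ an \emph{admissible mixed mock modular form} of weight $k$ if there is a finite sum
\begin{equation}\label{eq:Fhat}
\widehat F=F+\sum_jg_j\theta_j^*,\qquad g_j\in\LL_{k-\kappa_j},\quad\theta_j\in\LL_{2-\kappa_j},
\end{equation}
that transforms with weight $k$ on $\Gamma$ and has at most exponential growth at the cusps (compare \cite{DMZ}). The basic example is $\sum g_jf_j$ plus a weakly holomorphic modular form, where $f_j$ has shadow $\theta_j$. The \emph{shadow tensor} of $F$ is
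\[
\sigma=\sum_jg_j\otimes\overline{\theta_j}\in\bigoplus_\kappa\LL_{k-\kappa}\otimes\overline{\LL_{2-\kappa}} .
\]
Elements of $\bigoplus_\kappa\Theta_{k-\kappa}\otimes\overline{\Theta_{2-\kappa}}$ are called \emph{theta tensors}.

\begin{theorem}\label{thm:main}
Let $F$ be an admissible mixed mock modular form of integral weight $k\ge2$. Then either $F$ is a Hecke-Rogers series, or $N_F(X)\gg X$ for all large $X$. In particular $F$ is lacunary if and only if it is a Hecke-Rogers series.
\end{theorem}

The next theorem shows how rare the first alternative is. We allow a derivative in it because one occurs in the generating function of $\spt(n)$.

\begin{theorem}\label{thm:shadow}
Let $F$ be as in Theorem \ref{thm:main}, and suppose that its shadow tensor is not a theta tensor. Then $N_F(X)\gg X$ for all large $X$. The same is true of $F+q\frac{d}{dq}F_1$ for every cusp form $F_1$ of weight $k-2$ on $\Gamma$.
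\end{theorem}

\begin{remark}
Earlier results go in the opposite direction. Zwegers \cite{Zw} proved that indefinite binary theta series are mixed mock modular, and Hickerson and Mortenson \cite{HM} made this explicit for Hecke-type double sums. Imamo\u glu, Raum and Richter \cite{IRR}, Ahlgren and Andersen \cite{AA} and Mertens \cite{Me} used holomorphic projection to produce binary series when the shadow tensor is a theta tensor. Lemma \ref{lem:theta} below is their computation. For other shadow tensors the coefficients involve special values of shifted convolution series, as in Mertens and Ono \cite{MO}. Serre's proof, which writes $F$ as a finite sum of eigenforms with Galois representations, does not apply to them.
\end{remark}

\begin{cor}\label{cor:gf}
Let $f$ be a mock modular form of weight $\kappa\in\{\frac12,1,\frac32\}$ with nonzero shadow. Let $g$ be a nonzero cusp form such that $gf$ has integral weight $k\ge2$. Then $N_{gf}(X)\gg X$, unless $f$ is a mock theta function and $g\in\Theta_{3/2}$.
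\end{cor}
\begin{proof}
A nonzero tensor $g\otimes\bar\theta$ is a theta tensor only if both factors lie in the theta subspaces.
\end{proof}

Thus if $f$ is any of Ramanujan's mock theta functions and $r\ge5$ is odd, a positive proportion of the coefficients of $(q)_\infty^rf(q)$ are nonzero. Also, there are no nonzero theta tensors when $k\ge4$, so in these weights the lacunary admissible forms are just Serre's CM forms.

Garvan \cite[Corollary 2.10]{Ga} observed that \eqref{eq:spt} satisfies Hecke relations with eigenvalue zero at the primes $p\equiv\pm5\pmod{12}$. Relations of this kind force an identity.

\begin{cor}
Let $F$ be as in Theorem \ref{thm:main}, and let $\mathcal P$ be a set of primes with $\sum_{p\in\mathcal P}1/p=\infty$. If $a(pn)=0$ whenever $p\in\mathcal P$ and $p\nmid n$, then $F$ is a Hecke-Rogers series.
\end{cor}
\begin{proof}
Almost all integers are exactly divisible by some prime in $\mathcal P$.
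\end{proof}

\begin{cor}\label{cor:spt}
Let $r$ be an odd integer. The series $(q)_\infty^r\sum\spt(n)q^n$ is lacunary for $r=3$. For every other $r$ a positive proportion of its coefficients are nonzero.
\end{cor}
\begin{proof}
For $r<0$ the coefficients are positive, and for $r=3$ we have \eqref{eq:spt}. By Bringmann \cite{Br},
\[
f=\sum_{n\ge1}\spt(n)q^{24n-1}+\frac1{12}\,q\frac d{dq}\,\eta(24\tau)^{-1}
\]
is a mock modular form of weight $\frac32$ whose shadow is a nonzero multiple of $\eta(24\tau)$. For $r\ge5$ we apply Theorem \ref{thm:shadow}, with $k=(r+3)/2$, to
\[
\eta(24\tau)^r\sum_{n\ge1}\spt(n)q^{24n-1}=\eta(24\tau)^rf+\frac1{12(r-1)}\,q\frac d{dq}\,\eta(24\tau)^{r-1}.
\]
For $r=1$ we use \cite[Theorem 4]{An}:
\[
(q)_\infty\sum_{n\ge1}\spt(n)q^n=\sum_{j\ge1}\frac{jq^j}{1-q^j}+\sum_{j\ge1}\frac{(-1)^jq^{j(3j+1)/2}(1+q^j)}{(1-q^j)^2}.
\]
When $(n,6)=1$ the coefficient of $q^n$ is $\sum_{de=n}\big(e-(2e-3d)_++(e-6d)_+\big)$, where $t_+=\max(t,0)$. If also $n=mp$ with $p>6m$ prime, this equals $-2\sum_{d\mid m}d$. Such $n$ have positive density.
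\end{proof}

\section{Genesis}

Corollary \ref{cor:spt} displays three kinds of behaviour. For $r=1$ the coefficients are incomplete divisor sums, for $r=3$ they come from a real quadratic field, and for $r\ge5$ the shadow tensor is no longer a theta tensor. In this section we split a general $F$ into pieces of these kinds. First we state the result that governs the last kind.

Let $G=\mathrm{SL}_2(\mathbb R)$, let $R$ denote right translation, and put
\[
\nn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\nb(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad
\da(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix}.
\]
A form $g$ of weight $w$ lifts to the function $\varphi_g(h)=(g|_wh)(i)$ on the metaplectic cover of $G$, and $\varphi_g(\nn(x)\da(y))=y^{w/2}g(\tau)$. Derivatives are taken with respect to left-invariant differential operators. Let $\mathcal B$ be the space of smooth functions on $\Gamma\backslash G$ whose derivatives of each order $\ge0$ are bounded. Implied constants may depend on the forms under discussion and on $N$.

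We call a holomorphic $q$-series $F_0=\sum a_0(n)q^n$ \emph{reduced}, with tensor $\sigma'=\sum g_j\otimes\overline{\theta_j}$, if $\sigma'$ is orthogonal to all theta tensors and
\begin{equation}\label{eq:reduced}
y^{k/2}\Big(F_0+\sum_jg_j\theta_j^*\Big)(\tau)=\Phi_0(\nn(x)\da(y))\qquad\text{for some }\Phi_0\in\mathcal B.
\end{equation}
Here we may take all $g_j$ to be cusp forms. For if $k-\kappa=\frac12$, then $k=2$ and $\kappa=\frac32$, and this component consists of theta tensors.

\begin{theorem}\label{thm:key}
Let $F_0$ be reduced with $\sigma'\ne0$. For all large $X$ there are $\gg X$ integers $n=mp\in(X/2,X]$, with $p$ prime and $m\le X^{1/4}$, such that
\[
|a_0(n)|\ge X^{(k-1)/2}\exp\big(-O((\log X)^{1/4})\big).
\]
\end{theorem}

This is proved in Section \ref{sec:proofs}. We turn to the other pieces.

For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ the function $\widehat F|\gamma-\sum(g_j|\gamma)(\theta_j|\gamma)^*$ is holomorphic and periodic, and has finitely many terms with negative exponent. We call these terms the polar part of $F$ at the corresponding cusp. Since there are no cusp forms of weight $2-k$, Serre duality shows that any collection of polar parts belongs to a weakly holomorphic form of weight $k$.

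\begin{lemma}\label{lem:poles}
If $F$ has a nonzero polar part, then $|a(n)|\ge e^{c\sqrt n}$, with $c>0$, for all large $n$ in some arithmetic progression.
\end{lemma}
\begin{proof}
Let $W$ be weakly holomorphic with the same polar parts. Then $F-W\ll y^{-O(1)}$ as $y\to0$, so its coefficients grow polynomially. For a rational $\alpha$ with denominator $c_\alpha$, let $q^{-\mu_\alpha}$ be the leading power in the expansion of $W$ at $\alpha$. The maximum $A>0$ of $\mu_\alpha/c_\alpha^2$ is attained on a finite set of $\alpha\in\mathbb Q/\mathbb Z$. The circle method gives
\[
a(n)=n^{k/2-3/4}e^{4\pi\sqrt{An}}\Big(\sum_\alpha C_\alpha e(-n\alpha)+o(1)\Big),
\]
where the sum is over this set and every $C_\alpha\ne0$. The sum is periodic in $n$ and is not identically zero.
\end{proof}

For primitive Dirichlet characters $\chi_1,\chi_2$ and rational $t>0$ define
\[
D_{t,\chi_1,\chi_2}=\sum_{1\le d\le e}\chi_1(d)\chi_2(e)d^{k-1}q^{tde},\qquad
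E_{t,\chi_1,\chi_2}=\sum_{d,e\ge1}\chi_1(d)\chi_2(e)d^{k-1}q^{tde}.
\]
We call their finite linear combinations $D$-series and $E$-series. Every Eisenstein series of weight $k$, including $E_2$ when $k=2$, is a constant plus an $E$-series.

\begin{lemma}\label{lem:div}
A nonzero $D$-series satisfies $N_D(X)\gg X$. A nonzero $E$-series has $\gg X$ exponents $n\le X$ at which the coefficient is $\gg X^{k-1}$ in absolute value.
\end{lemma}
\begin{proof}
After rescaling we may suppose that every $t$ is an integer. Let $M$ be a common multiple of all the $t$ and all the conductors. Take the least $t$ that occurs, let $c(\chi_1,\chi_2)$ be the corresponding coefficients, and put
\[
\xi(d,e)=\sum c(\chi_1,\chi_2)\chi_1(d)\chi_2(e).
\]
Only this $t$ contributes to the exponents $tn$ with $(n,M)=1$. By independence of characters there is a least $e_0\ge1$ prime to $M$ such that $\xi(r,e_0)\neq0$ for some $r$ prime to $M$.

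Fix a small $\varepsilon>0$ and consider the $m\equiv r\pmod M$ with $\sum_{j\mid m,\,j>1}1/j<\varepsilon$. They have positive lower density, because this sum has mean $O(1/Y)$ on the members of the progression with no prime factor below $Y$. For the $E$-series, the coefficient at $tme_0$ is
\[
m^{k-1}\big(\xi(r,e_0)+O(\varepsilon)\big).
\]
For the $D$-series the same expression gives the coefficient at $tmp$, where $p>m$ is a prime with $p\equiv e_0\pmod M$. There are $\gg X$ such exponents up to $X$ with $m\le X^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $g\in\Theta_{k-\kappa}$ and $\theta\in\Theta_{2-\kappa}$. There are a Hecke-Rogers series $H$, a $D$-series $D$ and an $E$-series $E$ such that $H+D+E+g\theta^*$ transforms with weight $k$ on $\Gamma$ and is bounded at the cusps.
\end{lemma}
\begin{proof}
We may take $g$ and $\theta$ to be single theta series, with characters $\chi,\chi'$ and exponents $Au^2$, $Bv^2$. Choose a mock modular form $f$ with shadow $\theta$ \cite[Theorem 3.7]{BF}, and a weakly holomorphic $W$ with the polar parts of $gf$. The function $Z=gf-W+g\theta^*$ is a constant plus $O(y^{-1/2})$ at each cusp. For fixed $n>0$ the equation $Au^2-Bv^2=n$ has $O(\log Y)$ solutions with $|u|\le Y$. Hence the coefficient $c(n,y)$ of $q^n$ in $Z$ is $O(y^{(1-k)/2}\log(1/y))$ as $y\to0$. By holomorphic projection (\cite[Theorem 3.3]{IRR}, \cite[Section 4]{Me}), the series with the same constant term as $gf-W$ and with coefficients
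\[
\frac{(4\pi n)^{k-1}}{(k-2)!}\int_0^\infty c(n,y)e^{-4\pi ny}y^{k-2}\,dy
\]
is a modular form, up to a multiple of $E_2$ when $k=2$.

This projection fixes $gf-W$. By \eqref{eq:star}, the terms $q^r$ of $g$ and $q^s$ of $\theta$, with $r-s=n>0$, contribute with weight a constant times
\[
n^{k-1}\int_1^\infty t^{-\kappa}(n+st)^{\kappa-k}\,dt=
\begin{cases}
2(\sqrt r-\sqrt s),&(k,\kappa)=(2,\frac32),\\
2(\sqrt r-\sqrt s)/\sqrt{rs},&(k,\kappa)=(2,\frac12),\\
2(\sqrt r-\sqrt s)^2/\sqrt r,&(k,\kappa)=(3,\frac32).
\end{cases}
\]
These are the only cases that occur. So the projection of $Z$ is $gf-W+c\Lambda$, where
\[
\Lambda=\sum_{\substack{v\ge0\\ u\sqrt A>v\sqrt B}}\chi(u)\overline{\chi'(v)}\,(u\sqrt A-v\sqrt B)^{k-1}q^{Au^2-Bv^2}
\]
and the terms with $v=0$ are halved. Subtracting the projection from $Z$, we find that $-c\Lambda+c'E_2+g\theta^*$ is modular and bounded at the cusps, where $c'=0$ if $k=3$. It remains to show that $\Lambda$ is a Hecke-Rogers series plus a $D$-series.

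Suppose that $AB$ is not a square. Choose an integral automorph $\alpha$ of $Au^2-Bv^2$ that is congruent to the identity modulo both conductors and multiplies $u\sqrt A-v\sqrt B$ by a number in $(0,1)$. The range of summation is the disjoint union of the $\alpha^j\mathcal C$, $j\ge0$, where $\mathcal C$ is the half-open cone spanned by $(1,0)$ and $\alpha(1,0)$. Summing the geometric series in $j$ shows that $\Lambda$ is a Hecke-Rogers series.

Suppose that $AB$ is a square. Put $d=Au-v\sqrt{AB}$ and $e=Au+v\sqrt{AB}$. Up to a sum over the ray $d=e$, we have $\Lambda=\sum_{1\le d\le e}\xi(d,e)d^{k-1}q^{de/A}$ with $\xi$ periodic. Now $\xi$ is a linear combination of functions $\chi_1(d/\beta_1)\chi_2(e/\beta_2)$, where the $\beta_i$ are positive integers and the $\chi_i$ are primitive and vanish off $\mathbb Z$. Each of these gives a multiple of some $D_{t,\chi_1,\chi_2}$, except that $d\le e$ is replaced by $\beta_1d\le\beta_2e$. The difference between the two ranges contributes a Hecke-Rogers series.
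\end{proof}

\begin{prop}\label{prop:dec}
If $F$ has no polar parts, then
\[
F=H+D+E+F_0,
\]
where $H$ is a Hecke-Rogers series, $D$ is a $D$-series, $E$ is an $E$-series, and $F_0$ is reduced. Its tensor $\sigma'$ is the component of $\sigma$ orthogonal to the theta tensors. If $\sigma'=0$, then $F_0$ is a cusp form.
\end{prop}
\begin{proof}
Subtract from $\widehat F$ the functions that Lemma \ref{lem:theta} attaches to $\sigma-\sigma'$. The remaining multipliers are cusp forms, so what is left is a constant plus an exponentially decaying function at each cusp. Remove the constants with Eisenstein series. For $k=2$ and $\sigma'\ne0$ we may need $E_2-3/(\pi y)$ here. The lift of the resulting modular function lies in $\mathcal B$, and the term in $1/y$ only adds a constant to $\Phi_0$.
\end{proof}

\section{An automorphic function attached to a mixed mock modular form}

In this section and the next, $F_0$ is reduced. We extend $y^{k/2}F_0$ itself, rather than its completion, to a function on $\Gamma\backslash G$. The construction resembles Cellarosi and Marklof's treatment of theta sums with a sharp cutoff \cite{CM}. Define
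\begin{equation}\label{eq:Phi}
\Phi=\Phi_0-\sum_j\varphi_{g_j}\overline{u_j},\qquad
u_j=\int_1^\infty R(\da(t))\varphi_{\theta_j}\,\frac{t^{\kappa_j/2}}{(1+t)^{\kappa_j}}\,\frac{dt}t .
\end{equation}
Let $\Phi^Y$ be the same expression with the integrals restricted to $t\le Y$. Since $k$ is an integer, these are functions on $\Gamma\backslash G$. By \eqref{eq:star} and \eqref{eq:reduced},
\begin{equation}\label{eq:restrict}
\Phi(\nn(x)\da(y))=y^{k/2}F_0(\tau).
\end{equation}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is bounded and continuous, and $\|\Phi-\Phi^Y\|_\infty\ll Y^{-1/4}$. The derivatives of $\Phi^Y$ of order $i$ are $O_i(Y^i)$. For every $h\in G$ the function $y^{-k/2}\Phi(h\nn(x)\da(y))$ is holomorphic in $\tau$.
\end{lemma}
\begin{proof}
Let $\hgt(h)$ be the largest imaginary part of a point of $\mathrm{SL}_2(\mathbb Z)hi$. Then $\hgt(h\da(t))\le t\hgt(h)$ for $t\ge1$. The function $\varphi_{g_j}$ and its derivatives decay rapidly with the height. The function $\varphi_{\theta_j}$ and its derivatives are $O(1)$ if $\kappa_j\le1$, and $O(\hgt^{1/4})$ if $\kappa_j=\frac32$. So after multiplication by $\varphi_{g_j}$ the integrand in \eqref{eq:Phi} is $O(t^{-1/4})\,dt/t$, and each derivative costs at most a factor $t$. This proves the bounds.

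By \eqref{eq:restrict} the last assertion holds for $h=\gamma\nn(x_0)\da(y_0)$ with $\gamma\in\Gamma$. Such $h$ are dense in $G$, since the first columns of elements of $\Gamma$ point in a dense set of directions. Locally uniform limits of holomorphic functions are holomorphic.
\end{proof}

In particular Parseval's identity gives
\begin{equation}\label{eq:meansq}
\sum_{n\le X}|a_0(n)|^2\ll X^k .
\end{equation}

We recall some spectral theory. The space $L^2(\Gamma\backslash G)$ is the orthogonal sum of the constants, the continuous spectrum, and cuspidal spaces $V_\pi$. Here $\pi$ runs over the cuspidal automorphic representations of $\GL_2$ over $\mathbb Q$ with conductor dividing $N$ and central character of finite order. We write $\Psi_\pi$ for the component of $\Psi$ in $V_\pi$. Let $\nu$ be $2$ plus the absolute value of the Casimir eigenvalue. The analytic conductor of $\pi$ is $O(\nu_\pi)$, and there are $O(U)$ representations with $\nu_\pi\le U$.

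For $(n,N)=1$ let $T_n$ be the Hecke operator, normalized as $n^{-1/2}$ times a sum of left translations. It acts on $V_\pi$ by $\lambda_\pi(n)$, and $|\lambda_\pi(p)|\le2p^{7/64}$ by Kim and Sarnak \cite{Ki}. On the continuous spectrum with parameter $t$, the operator $T_p$ acts by
\begin{equation}\label{eq:eis}
\chi_1(p)p^{it}+\chi_2(p)p^{-it},
\end{equation}
where $\chi_1,\chi_2$ are characters modulo $N$. We call $\pi$ \emph{dihedral} if $\pi\cong\pi\otimes\chi$ for a nontrivial quadratic character $\chi$. The conductor of $\chi$ then divides $N$, and $\lambda_\pi(p)=0$ when $p\nmid N$ and $\chi(p)=-1$. Each $\pi$ has $O(1)$ twists of conductor dividing $N$.

For a continuous function $\Psi$ on $\Gamma\backslash G$, an integer $n\ge1$ and $y>0$ put
\[
W_n\Psi(\pm y)=\int_0^1\Psi(\nn(x)\da(y/n))e(\mp nx)\,dx,\qquad
\ell_n(\Psi)=\sqrt n\int_1^2W_n\Psi(y)\,\frac{dy}y .
\]
From \eqref{eq:restrict}, the definition of $T_n$, and Parseval's identity, we have
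\begin{align}
\ell_n(\Phi)&=c\,n^{(1-k)/2}a_0(n)\qquad\text{with }c>0,\label{eq:l1}\\
\ell_{mn}(\Psi)&=\ell_m(T_n\Psi)\qquad\text{if }(n,mN)=1,\label{eq:l2}\\
\sum_{X/2<n\le X}|\ell_n(\Psi)|^2&\ll X\|\Psi\|_\infty^2 .\label{eq:l3}
\end{align}

For non-dihedral $\pi$ and smooth $v\in V_\pi$, the Kirillov model gives
\begin{equation}\label{eq:kir}
\nu_\pi^{-1}\|v\|^2\ll\sum_{d\mid N}\int_{\mathbb R^\times}|W_dv(s)|^2\frac{ds}{|s|}\ll\nu_\pi\|v\|^2 ;
\end{equation}
see \cite[Section 2]{BH}. Indeed, if $v$ is new at the finite places, then $\|v\|^2$ has the order of $L(1,\Ad\pi)$ times the term $d=1$, and $\nu_\pi^{-\varepsilon}\ll L(1,\Ad\pi)\ll\nu_\pi^\varepsilon$ by \cite{HL}, \cite{Li}. The passage to oldforms involves matrices that are bounded, together with their inverses, in terms of $N$. We use \eqref{eq:kir} to extend $W_d$ and $\ell_d$, for $d\mid N$, to all of $V_\pi$.

\begin{lemma}\label{lem:kir}
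For non-dihedral $\pi$ we have $\|\Phi_\pi\|\ll\nu_\pi^{1/2}\max_{d\mid N}|\ell_d(\Phi_\pi)|$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Phi} and Morera's theorem, $y^{-k/2}R(\nn(x)\da(y))\Phi$ is a holomorphic function of $\tau$ with values in $L^2(\Gamma\backslash G)$. Put $W=W_d\Phi_\pi$. Then $y^{-k/2}e(xs)W(ys)$ is holomorphic in $\tau$, with values in $L^2(\mathbb R^\times)$. The Cauchy-Riemann equation shows that $W(s)$ is a multiple of $|s|^{k/2}e^{-2\pi s}$ on each half-line. Being square-integrable, $W$ vanishes for $s<0$. Hence $\|W\|\ll|\ell_d(\Phi_\pi)|$, and we apply \eqref{eq:kir}.
\end{proof}

\section{The cuspidal spectrum of a mixed mock modular form}

Now suppose that $\sigma'\ne0$. We show that $\Phi$ has many non-dihedral components that are not too small.

\begin{prop}\label{prop:many}
There are constants $C$ and $p_0\ge N$ with the following property. Let $z$ be large, and let $m\le z$ be squarefree with no prime factor $\le p_0$. Then there are a divisor $d$ of $N$ and at least $z$ non-dihedral representations $\pi$, no two of them twists of each other, such that
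\[
\nu_\pi\le z^C,\qquad|\lambda_\pi(m)\,\ell_d(\Phi_\pi)|\ge z^{-C}.
\]
\end{prop}

The proof combines mixing with amplification, an idea that comes from Venkatesh \cite{Ve}. We apply it to a finite difference of $\Phi$, which detects the failure of $\Phi$ to be smooth. Let $\kappa$ be the least weight for which the component $\sigma_\kappa$ of $\sigma'$ is nonzero. For $0<\varepsilon<1$ put
\[
\Xi=\varepsilon^{-\kappa/2}\big(\Phi-R(\nb(\varepsilon))\Phi\big).
\]
All inner products are taken with respect to probability measure on a sufficiently small congruence quotient. The group $\GL_2^+(\mathbb Q)$ then acts unitarily by left translation, written $|\gamma$, on functions and on tensors of arbitrary congruence level.

\begin{lemma}\label{lem:mix}
There are $c_\kappa,\delta>0$ such that, uniformly for $\gamma\in\GL_2^+(\mathbb Q)$,
\[
\langle\Xi|\gamma,\Xi\rangle=c_\kappa\langle\sigma_\kappa|\gamma,\sigma_\kappa\rangle+O(\varepsilon^\delta).
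\]
\end{lemma}
\begin{proof}
Since $\nb(u)\da(t)=\da(t)\nb(ut)$, we have
\begin{equation}\label{eq:min}
\|R(\nb(u)\da(t))\varphi_\theta-R(\da(t))\varphi_\theta\|\ll\min(1,ut).
\end{equation}
So for $\theta$ of weight $w=2-\kappa$ and finite norm, the integral
\[
\psi_\theta=\int_0^\infty\big(R(\nb(1)\da(t))-R(\da(t))\big)\varphi_\theta\;t^{-\kappa/2}\,\frac{dt}t
\]
converges in $L^2$.

The function $\varphi_\theta$ generates the irreducible unitary representation of lowest weight $w$. Realize this on $L^2(\mathbb R_{>0},s^{w-1}ds)$ so that $\nb(u)$ acts by multiplication. Then $R(\nb(u)\da(t))\varphi_\theta$ becomes a fixed multiple of $\|\theta\|\,t^{-w/2}e^{-s/t}e^{-ius}$, and $\psi_\theta$ becomes the same multiple of $\|\theta\|(e^{-is}-1)/s$. Thus $\|\psi_\theta\|^2=c_\kappa\|\theta\|^2$ with $c_\kappa>0$. By polarization,
\begin{equation}\label{eq:iso}
\langle\psi_\theta|\gamma,\psi_{\theta'}\rangle=c_\kappa\langle\theta|\gamma,\theta'\rangle .
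\end{equation}

In the integral for $R(\nb(\varepsilon))u_j-u_j$, replace the weight by $t^{-\kappa_j/2}$ and extend the range to $(0,\infty)$. By \eqref{eq:min} the error is $O(\varepsilon)$ in $L^2$. Substituting $t/\varepsilon$ for $t$ gives
\[
R(\nb(\varepsilon))u_j-u_j=\varepsilon^{\kappa_j/2}R(\da(1/\varepsilon))\psi_{\theta_j}+O(\varepsilon),
\]
where $\psi_{\theta_j}$ is formed with $\kappa_j$. Translation by $\nb(\varepsilon)$ changes $\Phi_0$ and $\varphi_{g_j}$ by $O(\varepsilon)$ uniformly. Therefore, in $L^2$,
\[
\Xi=\sum_{\kappa_j=\kappa}\varphi_{g_j}\,\overline{R(\da(1/\varepsilon))\psi_{\theta_j}}+O(\varepsilon^{1/4}).
\]
Up to $O(\varepsilon^{1/4})$, the inner product $\langle\Xi|\gamma,\Xi\rangle$ is thus the sum over $i,j$ of
\begin{equation}\label{eq:AB}
\big\langle A,R(\da(1/\varepsilon))B\big\rangle,\qquad
A=(\varphi_{g_i}|\gamma)\overline{\varphi_{g_j}},\quad B=(\psi_{\theta_i}|\gamma)\overline{\psi_{\theta_j}} .
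\end{equation}

Selberg's spectral gap gives an absolute $\delta_0>0$ such that
\[
\langle A,R(\da(t))B\rangle=\int A\cdot\int\overline B+O\big(t^{-\delta_0}\|A\|_{C^1}\|B\|_{C^1}\big)\qquad(t\ge1)
\]
for smooth $A,B$, uniformly over congruence quotients; see \cite[Section 9]{Ve}. Our $A$ has bounded $C^1$ norm. To smooth $B$, restrict the integral defining $\psi_\theta$ to $1/S\le t\le S$, and cut $\varphi_\theta$ off smoothly at height $S^4$. The cutoff changes $\varphi_\theta$ by $O(1/S)$ in $L^2$. So $\psi_\theta$ changes by $O(S^{-1/4})$ in $L^2$, and the result has $C^1$ norm $S^{O(1)}$. As $A$ is bounded, \eqref{eq:AB} equals
\[
\int A\cdot\int\overline B+O\big(S^{-1/4}+\varepsilon^{\delta_0}S^{O(1)}\big).
\]
Take $S$ to be a small power of $1/\varepsilon$, and use \eqref{eq:iso}.
\end{proof}

Let $V$ be the orthogonal complement of the theta tensors in $\LL_{k-\kappa}\otimes\overline{\LL_{2-\kappa}}$. For a Hecke operator $B$, define an endomorphism $[B]$ of $V$ by $\langle[B]\sigma_1,\sigma_2\rangle=\langle B\sigma_1,\sigma_2\rangle$, where $B$ acts on tensors by the same sum of translations. Put $A_p=T_p^*T_p-1$. This equals $T_{p^2}$ up to a diamond operator.

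\begin{lemma}\label{lem:hecke}
We have $[BB']=[B][B']$ when $B$ and $B'$ involve disjoint sets of primes not dividing $N$. Moreover $\|[T_p]\|\ll p^{-1/2}$ and $\|[A_p]\|\ll p^{-1/2}$.
\end{lemma}
\begin{proof}
Let $(n,N)=1$ and $\gamma=\operatorname{diag}(1,n)$. For $g\in\LL_w$ let $P_ng$ be the orthogonal projection of $g|\gamma$ to $\LL_w$. Then
\[
\langle\sigma_1|\gamma,\sigma_2\rangle=\langle(P_n\otimes\overline{P_n})\sigma_1,\sigma_2\rangle .
\]
The operator $P_n$ is the classical double coset operator, normalized as an average. It is normal, preserves $\Theta_w$, commutes with the diamond operators, and is multiplicative in $n$. In half-integral weight it vanishes unless $n$ is a square \cite[Section 1]{Sh}. This proves the first assertion.

In integral weight the bounds of Deligne and of Deligne and Serre give $\|P_p\|\ll p^{-1/2}$ and $\|P_{p^2}\|\ll p^{-1}$. In half-integral weight,
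\[
P_p=0,\qquad P_{p^2}=\frac{p^{2-w}}{p^2+p}\,T(p^2).
\]
The eigenvalues of $T(p^2)$ are $O(p^{w-1/2})$ on $\Theta_w$. On the orthogonal complement the Shimura lift is cuspidal \cite{Sh}, \cite{Ci}, so they are at most $2p^{w-1}$ in absolute value. Thus $\|P_{p^2}\|$ is $O(p^{-1/2})$ on $\Theta_w$ and $O(p^{-1})$ on its complement.

In both cases $P_p\otimes\overline{P_p}$ has norm $O(p^{-1})$ on $V$, and $P_{p^2}\otimes\overline{P_{p^2}}$ has norm $O(p^{-3/2})$ on $V$. Counting cosets gives $\|[T_p]\|\ll p^{1/2}\cdot p^{-1}$ and $\|[T_{p^2}]\|\ll p\cdot p^{-3/2}+p^{-1}$.
\end{proof}

\begin{remark}
Lemma \ref{lem:hecke} fails for theta tensors. For them $[A_p]$ can equal $-1$ at half of the primes, and this is the phenomenon behind Garvan's Hecke relations.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Choose $p_0\ge N$ so that $\|[A_p]\|\le\frac12$ for $p>p_0$. Put $L=z^3$, let $\varepsilon$ be a sufficiently large fixed negative power of $L$, and put $v=T_m\Xi$. The operator $[T_m^*T_m]=\prod_{p\mid m}(1+[A_p])$ is a product of commuting self-adjoint operators with spectrum in $[\frac12,\frac32]$. Let $B_p$ denote $T_p$ throughout, or $A_p$ throughout. Lemmas \ref{lem:mix} and \ref{lem:hecke} give
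\[
\|v\|^2\gg2^{-\omega(m)},\qquad\langle B_pv,B_{p'}v\rangle\ll2^{\omega(m)}L^{-1}
\]
for distinct primes $p,p'\in(L,2L]$, where $\omega(m)$ is the number of prime factors of $m$. Note that $4^{\omega(m)}\ll L^{1/3}$. As $v$ is orthogonal to the constants, we also have $\|B_pv\|^2\ll L^{7/16}\|v\|^2$. Hence, whenever $|\alpha_p|\le1$,
\[
\Big\|\sum_{L<p\le2L}\alpha_pB_pv\Big\|^2\ll L^{23/16}\|v\|^2 .
\]

Let $\mu$ be the spectral measure of $v/\|v\|$. Call a subset of the spectrum \emph{small} if some fixed operator $\sum\alpha_pB_p$ has eigenvalues of absolute value $\gg L/\log L$ on it. By Chebyshev's inequality, a small set has measure $O(L^{-9/16}\log^2L)$. We exhibit three kinds of small sets, writing $\lambda(p)$ for the eigenvalue of $T_p$.

\subsubsection*{Case 1} A set on which $|\lambda(p)-\beta_p|\le\frac1{10}$ for all $p\in(L,2L]$, with the $\beta_p$ fixed. If $|\beta_p|\ge\frac12$ for at least half of these primes, sum $(\overline{\beta_p}/|\beta_p|)T_p$ over those primes. Otherwise sum $A_p$ over the primes with $|\beta_p|<\frac12$. This case covers each single $\pi$. It also covers the continuous spectrum with $|t|\le\log L$, after division into $O(\log^3L)$ intervals.

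\subsubsection*{Case 2} The dihedral representations belonging to a given quadratic character $\chi$. Sum $A_p$ over the primes with $\chi(p)=-1$.

\subsubsection*{Case 3} The continuous spectrum with $\log L\le|t|\le L^{O(1)}$. By \eqref{eq:eis}, $A_p$ acts by $1+2\operatorname{Re}\big(\chi_1\overline{\chi_2}(p)p^{2it}\big)$. In this range the Vinogradov-Korobov zero-free region gives $\sum_{L<p\le2L}\chi(p)p^{2it}=o(L/\log L)$. So we may use $\sum A_p$.

\smallskip
By Lemma \ref{lem:Phi}, the part of $\Phi$ with $\nu>U$ has norm $O(Y^{-1/4}+Y^2/U)$ for every $Y\ge1$. The corresponding part of $v$ therefore has norm $O(z\varepsilon^{-1}U^{-1/9})$. This is $o(\|v\|)$ if $U$ is a large fixed power of $z$. It follows that the non-dihedral $\pi$ with $\nu_\pi\le U$ have total measure $1-o(1)$.

Those with $\mu(\pi)<U^{-2}$ contribute $O(1/U)$. By Case 1 there are $\gg L^{1/2}=z^{3/2}$ others. Each of them satisfies
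\[
U^{-1}\|v\|\le\|v_\pi\|\le2\varepsilon^{-1}|\lambda_\pi(m)|\,\|\Phi_\pi\| .
\]
Apply Lemma \ref{lem:kir}, choose the divisor $d$ that occurs most often, and keep one representation from each class of twists.
\end{proof}

\section{Linear combinations of Hecke eigenvalues at primes}

We need three results on automorphic $L$-functions.

\smallskip
(a) For non-dihedral $\pi$, the Gelbart-Jacquet lift $\Ad\pi$ is cuspidal on $\GL_3$, with coefficient $|\lambda_\pi(p)|^2-1$ at $p\nmid N$. By Ramakrishnan \cite{Ra}, it determines $\pi$ up to a twist. Also by \cite{Ra}, if $\pi$ and $\pi'$ are non-dihedral and are not twists of each other, then $\pi\boxtimes\pi'$ is cuspidal on $\GL_4$, with coefficient $\lambda_\pi(p)\lambda_{\pi'}(p)$. The analytic conductors of these lifts are bounded polynomially in $\nu_\pi$ and $\nu_{\pi'}$.

\smallskip
(b) Let $\Pi$ run over distinct cuspidal representations of $\GL_3$, or of $\GL_4$, with central character of finite order and analytic conductor at most $Q$. There is an absolute constant $C_0$ such that for $1\le J\le Q$ and $P\ge Q^{C_0}$,
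\begin{equation}\label{eq:LS}
\sum_{P<p\le Pe^{1/J}}\Big|\sum_\Pi\alpha_\Pi\lambda_\Pi(p)\Big|^2\ll\frac P{J\log P}\sum_\Pi|\alpha_\Pi|^2 .
\end{equation}
This is the dual form of the large sieve of Thorner and Zaman \cite[Theorem 4.2]{TZ}, with their sieve parameter equal to $P^{1/100}$.

\smallskip
(c) Let $\rho,\rho'$ each be a character modulo $N$, or a non-dihedral $\pi$ with $\log\nu_\pi\le(\log X)^{1/3}$. Write $\lambda_\chi(p)=\chi(p)$. For $X^{1/2}\le P\le2X$,
\begin{equation}\label{eq:PNT}
\sum_{N<p\le P}\lambda_\rho(p)\overline{\lambda_{\rho'}(p)}\log p=\delta_{\rho,\rho'}P+O\big(Pe^{-c\sqrt{\log X}}\big).
\end{equation}
Indeed $L(s,\rho\times\tilde\rho')$ is a product of standard $L$-functions of degree at most four. Those of degree one have bounded conductor. The others have no Landau-Siegel zeros, by \cite{HR} and \cite[Theorem A]{RW}. So \eqref{eq:PNT} follows from the uniform prime number theorem \cite[Theorem 2.4]{KT}, the higher prime powers being negligible by \cite{Ki}.

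\begin{lemma}\label{lem:last}
Let $X$ be large, $Q=\exp((\log X)^{1/3})$ and $X^{1/2}\le P\le X$. Let $b=(b_\pi)$ be a complex vector indexed by the non-dihedral $\pi$ with $\nu_\pi\le Q$, and let $\xi$ be a function of period $N$. Then
\[
\Big|\xi(p)+\sum_\pi b_\pi\lambda_\pi(p)\Big|\ge\tfrac12\|b\|_2
\]
for a proportion $\gg1$ of the primes in $(P,Pe^{1/Q}]$. The implied constant depends only on $N$.
\end{lemma}
\begin{proof}
Write $\xi(p)=\sum_\chi b_\chi\chi(p)$. Let $Z=\sum_\rho b_\rho\lambda_\rho(p)$ be the whole sum, put $s^2=\sum_\rho|b_\rho|^2$, and let $\mathbb E$ denote the average over the primes in the interval. There are $O(Q)$ terms, so \eqref{eq:PNT} gives $\mathbb E|Z|^2=(1+o(1))s^2$. By the Paley-Zygmund inequality it suffices to show that $\mathbb E|Z|^4\ll s^4$.

Clearly $\xi(p)\ll s$. Divide the $\pi$ into $O(1)$ families, each having a single central character and containing no two twists of the same representation. Within one family, ordered arbitrarily,
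\[
\Big(\sum_\pi b_\pi\lambda_\pi(p)\Big)^2=\sum_\pi b_\pi^2\lambda_\pi(p)^2+2\sum_{\pi<\pi'}b_\pi b_{\pi'}\lambda_{\pi\boxtimes\pi'}(p).
\]
Applying \eqref{eq:LS} to $\Ad\pi$ alone gives $\mathbb E|\lambda_\pi|^4\ll1$. So the first sum has mean square $O(s^4)$, by Minkowski's inequality.

If $\omega$ is the common central character, the exterior square of $\pi\boxtimes\pi'$ has the Satake parameters of $(\Ad\pi\boxplus\Ad\pi')\otimes\omega^2$. By strong multiplicity one for isobaric sums and by (a), these determine the pair $\{\pi,\pi'\}$. Hence the representations in the second sum are distinct, and \eqref{eq:LS} bounds its mean square by $O(s^4)$.
\end{proof}

For a single Maass form we cannot rule out that $\lambda_\pi(n)=0$ for almost all $n$. The next lemma gets around this by letting the form depend on $n$.

\begin{lemma}\label{lem:surv}
Fix $C$, let $X$ be large, and put $z=\exp((\log X)^{1/4})$. Let $\mathcal A_0$ be a set of at least $z$ non-dihedral $\pi$ with $\nu_\pi\le z^C$, no two of them twists of each other. Let $\mathcal M$ be the set of squarefree $m\le X^{1/5}$ such that
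\begin{enumerate}
\item[(i)] every prime factor of $m$ exceeds $z$;
\item[(ii)] $\lambda_\pi(m)=0$ for every dihedral $\pi$;
\item[(iii)] $|\lambda_\pi(m)|\ge1/z$ for some $\pi\in\mathcal A_0$.
\end{enumerate}
Then $\sum_{m\in\mathcal M}1/m\gg\log X/\log z$.
\end{lemma}
\begin{proof}
We use only primes in $(z^{C'},X^{1/20}]$, where $C'$ is large enough for \eqref{eq:LS} to apply to the $\Ad\pi$. Put $l=\log X$. For every $\mathcal A\subseteq\mathcal A_0$, summing \eqref{eq:LS} with $J=1$ over intervals gives
\[
\sum_p\frac1p\Big|\sum_{\pi\in\mathcal A}(|\lambda_\pi(p)|^2-1)\Big|^2\ll|\mathcal A|\log l,\qquad
\sum_p\frac1p\sum_{\pi\in\mathcal A}|\lambda_\pi(p)|^4\ll|\mathcal A|\log l .
\]
Call $p$ \emph{good} for $\mathcal A$ if
\[
\sum_{\pi\in\mathcal A}|\lambda_\pi(p)|^2\ge\frac{|\mathcal A|}2,\qquad\sum_{\pi\in\mathcal A}|\lambda_\pi(p)|^4\le\frac{l|\mathcal A|}{16}.
\]
If $|\mathcal A|\ge l$, the sum of $1/p$ over the primes that are not good is $O(l^{-1}\log l)$. If $p$ is good, the Cauchy-Schwarz inequality shows that at least $|\mathcal A|/l$ members of $\mathcal A$ have $|\lambda_\pi(p)|\ge\frac12$.

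Now select each prime independently with probability $1/(p+1)$. Let $p_1<\dots<p_r$ be the selected primes, let $m$ be their product, and put
\[
\mathcal A_i=\{\pi\in\mathcal A_{i-1}:|\lambda_\pi(p_i)|\ge\tfrac12\}.
\]
By Markov's inequality, $r\le\log^2l$ with probability $1-o(1)$. Suppose that $i\le\log^2l$ and that $p_j$ is good for $\mathcal A_{j-1}$ for all $j\le i$. Then $|\mathcal A_i|\ge zl^{-i}\ge l$. So, conditionally on $p_1,\dots,p_i$, the probability that $p_{i+1}$ exists and is not good for $\mathcal A_i$ is $O(l^{-1}\log l)$. Hence, with probability $1-o(1)$, the set $\mathcal A_r$ is nonempty and its members satisfy $|\lambda_\pi(m)|\ge2^{-r}\ge1/z$.

For each nontrivial quadratic character $\chi$ modulo $N$, the sum of $1/p$ over our primes with $\chi(p)=-1$ tends to infinity. So (ii) holds with probability $1-o(1)$. The expectation of $\log m$ is at most $l/20+O(1)$, so $m\le X^{1/5}$ with probability at least $\frac34-o(1)$. Thus $m\in\mathcal M$ with probability at least $\frac12$. Finally, a given value of $m$ has probability
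\[
\frac1m\prod_p\Big(1+\frac1p\Big)^{-1}\ll\frac{\log z}{m\log X}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We now fix all the prime factors of $n$ except the largest, as is done in the study of random multiplicative functions (see for example \cite{Ha}).

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $z=\exp((\log X)^{1/4})$ and $Q=\exp((\log X)^{1/3})$, so that every fixed power of $z$ is $Q^{o(1)}$. Let $C$ and $p_0$ be as in Proposition \ref{prop:many}. For each squarefree $m_1\le z$ with no prime factor $\le p_0$, that proposition gives a divisor $d$ of $N$ and a set $\mathcal A_0$. Lemma \ref{lem:surv} then gives a set of integers $m_2$. The resulting integers $m=dm_1m_2$ are distinct and at most $X^{1/4}$. Since $\sum1/m_1\gg\log z$,
\begin{equation}\label{eq:summ}
\sum_m\frac1m\gg\log X .
\end{equation}

Let $Y=z^{20(C+1)}$ and $\Psi=\Phi^Y$. On cuspidal functions the supremum norm is bounded by an $L^2$ Sobolev norm of fixed order \cite{BR}. By Lemma \ref{lem:Phi} and one application of the Casimir operator,
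\[
\Big\|\sum_{\nu_\pi>U}\Psi_\pi\Big\|_\infty\ll Y^{O(1)}/U .
\]
Take $U$ to be a large fixed power of $Y$. Then
\[
\Phi=\text{constant}+\Psi_{\mathrm c}+\sum_{\nu_\pi\le U}\Psi_\pi+\Delta,\qquad\|\Delta\|_\infty\ll Y^{-1/4},
\]
where $\Psi_{\mathrm c}$ is the component of $\Psi$ in the continuous spectrum.

Fix one of our integers $m$, and let $p\in(X/2m,X/m]$ be prime. By \eqref{eq:l2},
\[
\ell_{mp}(\Phi-\Delta)=\ell_{mp}(\Psi_{\mathrm c})+\sum_{\nu_\pi\le U}b_\pi\lambda_\pi(p),\qquad
b_\pi=\lambda_\pi(m_1)\lambda_\pi(m_2)\ell_d(\Psi_\pi).
\]
The dihedral terms vanish, by Lemma \ref{lem:surv}(ii). For $\pi\in\mathcal A_0$, \eqref{eq:kir} gives
\[
\lambda_\pi(m_1)\,\ell_d(\Psi_\pi-\Phi_\pi)\ll z^{1+C/2}Y^{-1/4}=o(z^{-C}).
\]
So Proposition \ref{prop:many} and Lemma \ref{lem:surv}(iii) show that $\|b\|_2\ge\frac12z^{-C-1}$.

The continuous spectrum varies slowly with $p$. If $p\equiv p'\pmod N$, then by \eqref{eq:eis} the operator $T_{m_1m_2}(T_p-T_{p'})$ acts on it by numbers of size $O(2^{\omega(m)}|t\log(p/p')|)$. The $m\le X^{1/4}$ with $2^{\omega(m)}>z$ contribute $O(z^{-1}\log^2X)$ to \eqref{eq:summ}, and we discard them. The functional $\ell_d$ is an integral over a fixed compact set, so it is bounded by an $L^2$ Sobolev norm. Therefore
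\[
\ell_{mp}(\Psi_{\mathrm c})-\ell_{mp'}(\Psi_{\mathrm c})\ll z^{O(1)}|\log(p/p')| .
\]
On an interval $(P,Pe^{1/Q}]$, the function $p\mapsto\ell_{mp}(\Psi_{\mathrm c})$ thus differs from a function of period $N$ by $O(Q^{-1/2})$.

We apply Lemma \ref{lem:last} on such intervals. It gives $\gg X/(m\log X)$ primes $p\in(X/2m,X/m]$ for which
\[
|\ell_{mp}(\Phi-\Delta)|\ge\tfrac15z^{-C-1}.
\]
The products $mp$ are distinct, because $p>X^{1/2}$. By \eqref{eq:summ} there are $\gg X$ of them. By \eqref{eq:l3}, the number of $n\in(X/2,X]$ with $|\ell_n(\Delta)|\ge\frac1{10}z^{-C-1}$ is $O(Xz^{2C+2}Y^{-1/2})=o(X)$. The theorem now follows from \eqref{eq:l1}.
\end{proof}

A $D$-series is small at the integers just constructed. Suppose that $n=mp\in(X/2,X]$ with $p$ prime and $m\le X^{1/4}$. If $tde=n$ and $d\le e$, then $p\mid e$ for large $X$, so $d$ divides a fixed multiple of $m$. Hence, for every $D$-series and every $\varepsilon>0$,
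\begin{equation}\label{eq:Dsmall}
[q^n]D\ll X^{(k-1)/4+\varepsilon}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
The coefficients of $F_1$ grow polynomially, so by Lemma \ref{lem:poles} we may assume that $F$ has no polar parts. Write $F=H+D+E+F_0$ as in Proposition \ref{prop:dec}. By hypothesis $\sigma'\ne0$. We have
\[
y^{k/2}F_1'(\tau)=\frac d{du}\Big|_{u=0}\varphi_{F_1}(\nn(x)\da(y)\nn(u)),
\]
and this derivative of $\varphi_{F_1}$ lies in $\mathcal B$. So we may absorb $q\frac d{dq}F_1$ into $F_0$. By \eqref{eq:HRlac} we may ignore $H$.

Suppose that $E\ne0$. The coefficients of $D$ are $O(n^{(k-1)/2+\varepsilon})$, and by \eqref{eq:meansq} the same bound holds for $a_0(n)$ outside a set of density zero. By Lemma \ref{lem:div}, $E$ dominates at $\gg X$ exponents up to $X$.

Suppose that $E=0$. By Theorem \ref{thm:key} and \eqref{eq:Dsmall}, $F_0$ dominates $D$ at $\gg X$ exponents up to $X$.
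\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The preceding proof shows that $N_F(X)\gg X$ if $F$ has a polar part, if $E\ne0$, or if $\sigma'\ne0$. So we may assume that $F=H+D+F_0$, where $F_0$ is a cusp form. We move the CM part of $F_0$ into $H$. If then $F_0=0$, either $D=0$ and $F=H$, or $N_F(X)\gg X$ by Lemma \ref{lem:div}.

Otherwise $F_0=\sum_{\pi,d}c_{\pi,d}f_\pi(d\tau)\neq0$, where the $f_\pi$ are newforms of weight $k$ without CM. Let $d$ be least such that some $c_{\pi_0,d}\ne0$. If $(mp,N)=1$ and $p\nmid m$, then
\[
a_0(dmp)=(mp)^{(k-1)/2}\sum_\pi c_{\pi,d}\lambda_\pi(m)\lambda_\pi(p).
\]
By Serre \cite[Th\'eor\`eme 15]{Se81}, the sum of $1/p$ over the primes with $\lambda_{\pi_0}(p)=0$ converges. So the squarefree $m$ prime to $N$ with $\lambda_{\pi_0}(m)\ne0$ have positive density. For these $m$, the number $m^{(k-1)/2}\lambda_{\pi_0}(m)$ is a nonzero integer of a fixed number field, with conjugates of size $m^{O(1)}$. Hence $|\lambda_{\pi_0}(m)|\ge X^{-1/10}$ if also $m\le X^\delta$, for a small fixed $\delta>0$.

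Apply Lemma \ref{lem:last} for each such $m$. We obtain $\gg X$ integers $n=dmp\in(X/2,X]$ with $|a_0(n)|\gg X^{(k-1)/2-1/10}$. By \eqref{eq:Dsmall} and \eqref{eq:HRlac}, $N_F(X)\gg X$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} does not cover every mixed mock modular form. The integrality of $k$ enters through the Hecke relation \eqref{eq:l2}, so Corollary \ref{cor:spt} says nothing about even $r$. The finiteness of the Petersson norms is used in Lemmas \ref{lem:Phi} and \ref{lem:mix}. It excludes, for instance, Eisenstein series of weight $\frac32$ as multipliers. We have also not treated mock modular factors of weight $\kappa\le0$, for which the estimates of Lemma \ref{lem:Phi} fail.

Weight one, which is the weight of \eqref{eq:R} and \eqref{eq:f}, is exceptional already for modular forms, since by Deligne and Serre all holomorphic forms of weight one are lacunary. For a mock theta function of weight $\frac12$, every holomorphic multiplier of weight $\frac12$ gives a theta tensor, so Theorem \ref{thm:shadow} would be empty there.

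Serre also proved that the nonzero coefficients of a newform without CM have a natural density. Our method gives only a positive lower density, and we do not know whether the density exists in Theorem \ref{thm:shadow}.

\end{document}
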